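\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}{Example}[section]
\newtheorem{df}{Definition}[section]

\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tdim}{tdim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Observing Maps in Arbitrary Dimension}
\author{Claude}
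\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the finite dimension hypothesis from the theorem of Achigar, Artigue and Monteverde on the generic observability of locally injective maps. We define the tree dimension of a map by averaging the order of open covers over finite trees of preimages. If a locally injective map of a compact metric space has tree dimension less than $m/2$, then $m$ generic continuous functions distinguish any two forward orbits that do not merge. The constant $1/2$ is optimal, and such a map can be observed by finitely many functions if and only if its tree dimension is finite. For homeomorphisms we obtain Shi's sharp embedding theorem with the one-sided shift in place of the two-sided shift.
\end{abstract}

\section{Introduction}

Let a discrete time system be given by a continuous map $T$ of a compact metric space $(X,\dist)$. An experimenter usually sees only a few numerical readings of the state, that is, the value of a continuous function $f\colon X\to\R^m$. Two states $x,y$ can be told apart if $f(T^tx)\neq f(T^ty)$ at some time $t\geq0$. One would like to know how large $m$ must be for a generic $f$ to achieve this. For smooth systems the question goes back to Aeyels \cite{Ae} and Takens \cite{Takens}.

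When $X$ has finite dimension the answer depends on the periodic points. After work of Jaworski \cite{Jaw} and Nerurkar \cite{Ner}, Gutman \cite{Gut} proved that one generic function is enough for an injective map whose points of period at most $n$ form a set of dimension less than $n/2$, for each $n$. Gutman, Levin and Meyerovitch \cite{GLM} treated group actions. Achigar, Artigue and Monteverde \cite[Theorem 2.3]{AAM} extended Gutman's theorem to locally injective maps. There one has to set aside \emph{collapsing} pairs, those with $T^tx=T^ty$ for some $t$. Kato \cite[Theorem 4.2]{Kato} obtained a result of the same kind for doubly zero-dimensional maps with a zero-dimensional set of periodic points.

When $X$ has infinite dimension, the results known to us concern invertible systems and use the readings at negative as well as positive times. Lindenstrauss \cite{Lin} showed that for minimal homeomorphisms $m$ is governed by the mean dimension, and Gutman and Tsukamoto \cite{GT} found the optimal constant. Mean dimension is not enough in general \cite{DL}. Meyerovitch \cite{Mey} introduced a larger invariant, the dynamical dimension $\dim(X,T)$. Shi \cite[Theorem 1.1]{Shi} then proved that if $T$ is a homeomorphism with $\dim(X,T)<m/2$, the map $x\mapsto(f(T^tx))_{t\in\Z}$ is injective for generic $f$.

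Here we treat non-invertible maps of arbitrary compact metric spaces, with readings at times $t\geq0$ only. The past of a point is now a tree, and we define the \emph{tree dimension} $\tdim(T)$ by averaging over such trees. Our main result, Theorem \ref{main}, says that if $T$ is locally injective and $\tdim(T)<m/2$ then a generic $f\colon X\to\R^m$ distinguishes every non-collapsing pair. In finite dimension, with $m=1$, the hypothesis is exactly the periodic point condition of \cite{AAM}, and we recover that theorem with the same number of steps. For a homeomorphism the hypothesis is exactly Shi's, and the conclusion is stronger than his because the past readings are not needed.

The constant $1/2$ cannot be improved. The tree dimension cannot be replaced by the dynamical dimension, even for covering maps (Example \ref{exCover}), and local injectivity cannot be dropped, even for maps that are at most two-to-one (Example \ref{exFold}). What remains true for every continuous map is Theorem \ref{asym}: if $\dim(X,T)<m/2$ then a generic $f$ distinguishes all pairs that are not asymptotic.

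In \S\ref{secNumber} we prove a converse. If $m$ functions distinguish all pairs of distinct points under a locally injective map, then $\tdim(T)\leq m$. Hence the observability number introduced in \cite{AAM} is finite exactly when the tree dimension is finite. The main theorem is proved in \S\ref{secProof}.

\section{Observability}\label{secObs}

We give the definitions, state the main results and test their hypotheses on examples. Throughout, $X$ is a nonempty compact metric space, $T\colon X\to X$ is continuous, $m\geq1$ and $\N=\{0,1,\ldots\}$. The space $C(X,\R^m)$ has the uniform norm, and \emph{generic} means belonging to a residual set. We write $\dim$ for the covering dimension, $f_0^n=(f,f\circ T,\ldots,f\circ T^n)$, and
$$\Delta_n(T)=\{(x,y):T^nx=T^ny\},\qquad \Delta_\infty(T)=\bigcup_{n\geq0}\Delta_n(T),$$
$$\per_n(T)=\{x:T^jx=x\text{ for some }1\leq j\leq n\}.$$

\begin{df}
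A function $f\in C(X,\R^m)$ \emph{observes} the pair $(x,y)$ if $f(T^tx)\neq f(T^ty)$ for some $t\geq0$. It does so \emph{in $n$ steps} if one can take $t\leq n$. It \emph{observes $T$ on $W\subseteq X\times X$} if it observes every pair in $W$, and it \emph{observes $T$} if it observes every pair of distinct points.
\end{df}

If $W$ is compact, a function that observes $T$ on $W$ does so in a bounded number of steps, and such functions form an open set.

\begin{df}
A \emph{tree with root $x$} is a finite set $A\subset X\times\N$ whose only element with second coordinate $0$ is $(x,0)$, and which contains the \emph{successor} $(Tz,i-1)$ of each $(z,i)\in A$ with $i\geq1$. We call $(z,i)$ a \emph{vertex} of \emph{depth} $i$. For $a\colon X\to\R$ we put
$$a(A)=\sum_{(z,i)\in A}a(z).$$
\end{df}

We often name a vertex by its point. The \emph{branch} at a vertex consists of this vertex and of those that reach it by taking successors. It is a tree after shifting the depths. An orbit segment $x,Tx,\ldots,T^nx$ is a tree with root $T^nx$.

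For a finite open cover $\V$ let $\ord_\V(x)=|\{V\in\V:x\in V\}|-1$.

\begin{df}
The \emph{tree dimension} $\tdim(T)\in[0,\infty]$ is the infimum of the numbers $\rho>0$ with the following property: there are finite open covers $\V$ of arbitrarily small mesh, each with a constant $C=C(\V)$, such that
\begin{equation}\label{rate}
\ord_\V(A)\leq\rho|A|+C
\end{equation}
for every tree $A$. The \emph{dynamical dimension} $\dim(X,T)$ is defined in the same way, with \eqref{rate} required only for orbit segments.
\end{df}

\begin{rmk}\label{rmkDim}
Clearly $\dim(X,T)\leq\tdim(T)$. Equality holds if $T$ is injective, since every tree is then an orbit segment. Meyerovitch \cite{Mey} defines $\dim(X,T)$ by integrating $\ord_\V$ against invariant measures. For homeomorphisms this gives the same number, as one sees by shrinking the cover and applying \cite[Lemma 3.3]{Shi}. Applying \eqref{rate} to many turns around a periodic orbit gives $\ord_\V\leq\rho n$ on $\per_n(T)$. Therefore
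\begin{equation}\label{perbound}
\dim\per_n(T)\leq n\dim(X,T).
\end{equation}
\end{rmk}

The following is our main result.

\begin{thm}\label{main}
Let $T$ be a locally injective continuous map of a compact metric space $X$, with $\tdim(T)<m/2$. Then
$$\Omega=\{f\in C(X,\R^m):f\text{ observes }T\text{ on }X\times X\setminus\Delta_\infty(T)\}$$
is residual. If moreover $\dim X\leq d<\infty$ and $n=\lfloor2d/m\rfloor$, then a generic $f\in C(X,\R^m)$ observes $T$ on $X\times X\setminus\Delta_n(T)$ in $n$ steps.
\end{thm}

A pair is \emph{asymptotic} if $\dist(T^tx,T^ty)\to0$ as $t\to\infty$. One part of the proof needs neither local injectivity nor trees, and we state it separately.

\begin{thm}\label{asym}
Let $T$ be any continuous map of a compact metric space $X$, with $\dim(X,T)<m/2$. Then a generic $f\in C(X,\R^m)$ observes every pair that is not asymptotic.
\end{thm}

Both theorems are proved in \S\ref{secProof}. The next formula is proved in \S\ref{secNumber}.

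\begin{prop}\label{finite}
If $T$ is locally injective and $\dim X<\infty$, then
$$\tdim(T)=\dim(X,T)=\sup_{n\geq1}\frac{\max\{0,\dim\per_n(T)\}}{n}.$$
\end{prop}

If $\dim X\leq d$, the terms with $n>2d$ are at most $d/(2d+1)$. So $\tdim(T)<1/2$ if and only if $\dim\per_n(T)<n/2$ for $n=1,\ldots,2d$. Thus \cite[Theorem 2.3]{AAM} is the case $m=1$, $\dim X<\infty$ of Theorem \ref{main}. For injective maps we get the following.

\begin{cor}\label{onesided}
If $T$ is injective and $\dim(X,T)<m/2$, then for generic $f\in C(X,\R^m)$ the map $x\mapsto(f(T^tx))_{t\geq0}$ embeds $(X,T)$ in the one-sided shift on $(\R^m)^\N$. In particular this holds for every minimal homeomorphism of an infinite space with mean dimension less than $m/2$.
\end{cor}

\begin{proof}
Here $\tdim(T)=\dim(X,T)$ and $\Delta_\infty(T)$ is the diagonal. For infinite minimal systems the dynamical dimension equals the mean dimension \cite[Theorem 9.2]{Mey}.
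\end{proof}

\begin{rmk}
For every $m$ there is a minimal homeomorphism of mean dimension $m/2$ that does not embed even in the two-sided shift on $([0,1]^m)^\Z$ \cite{LT}. Its tree dimension is $m/2$. So Theorem \ref{main} fails for every $m$ if equality is allowed in its hypothesis.
\end{rmk}

In view of \cite{AAM} and \cite{Shi} one might expect Theorem \ref{main} to hold with $\dim(X,T)$ in place of $\tdim(T)$. It does not.

\begin{ex}\label{exCover}
\emph{A two-to-one covering map with $\dim(X,T)=0$ such that no $f\in C(X,\R^m)$, for any $m$, observes all non-collapsing pairs.}

Let the free group $\Gamma=\langle g_0,g_1\rangle$, with identity $e$, act on $Q=[-1,1]^{\Gamma\times\N}$ by $(gq)_{h,k}=q_{g^{-1}h,k}$. Let $Y=(Q\times\Z)\cup\{\infty\}$ be the one-point compactification. On $X=\{0,1\}^\N\times Y$ define
$$T(\xi,q,i)=(\sigma\xi,g_{\xi_0}q,i+1),\qquad T(\xi,\infty)=(\sigma\xi,\infty),$$
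where $\sigma$ is the shift. There are arbitrarily fine covers whose order vanishes outside finitely many levels $i$, and an orbit meets each level at most once. So $\dim(X,T)=0$.

Suppose that $f$ observes all non-collapsing pairs. The pairs $((\xi,q,0),(\xi,-q,0))$ with $|q_{e,k}|=1$ for some $k\leq2m$ form a compact set of non-collapsing pairs. Hence $f$ observes them in $N$ steps, for some $N$. Fix $\xi$ and let $F(q)\in\R^{m(2^{N+1}-1)}$ list the values of $f$ on $\bigcup_{i\leq N}T^{-i}(\xi,q,N)$, indexed by binary words. The points of $T^{-N}(\xi,q,N)$ have the form $(\xi',g^{-1}q,0)$, where $g$ runs over the $2^N$ positive words of length $N$. Also $(g^{-1}q)_{e,k}=q_{g,k}$. Therefore $F(q)\neq F(-q)$ on the boundary of the cube spanned by these coordinates $(g,k)$, $k\leq2m$. This cube has dimension $(2m+1)2^N>m(2^{N+1}-1)$, which contradicts the Borsuk--Ulam theorem.
\end{ex}

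\begin{ex}\label{exFold}
\emph{An at most two-to-one map with $\tdim(T)=0$ for which the set $\Omega$ of Theorem \ref{main} is not residual, for any $m$.}

Let $Q=[-1,1]^\N$ and let $X=(Q\times Q\times\N)\cup\{\infty\}$ be the one-point compactification. Put $T\infty=\infty$ and $T(u,v,i)=(u',v,i+1)$. Here $u'=u$ unless $i=4^k$ for some $k\in\N$, in which case $u_k$ is replaced by $|u_k|$. There are arbitrarily fine covers $\V$ whose order vanishes above some level $I$. A tree with root at level $L\geq1$ has at most $2\sqrt L$ vertices on each level, and if it meets a level $i\leq I$ it has at least $L-I$ vertices. So $\ord_\V(A)=O(\sqrt{|A|})$ and $\tdim(T)=0$.

Write $p(u,v)$ for the pair $((u,v,0),(-u,v,0))$. Let $\mathcal D_1,\mathcal D_2,\ldots$ be open and dense in $C(X,\R^m)$. We construct decreasing closed balls $\mathcal B_k$, with radii tending to $0$ and $\mathcal B_k\subset\mathcal D_k$ for $k\geq1$, and decreasing compact sets $P_k\subseteq Q\times Q$ on which $u_0,\ldots,u_{k-1}$ do not vanish. We require that each $f\in\mathcal B_k$ fail to observe $p(u,v)$ for some $(u,v)$ in the interior of $P_k$ with $u_j=0$ for all $j\geq k$. Any ball $\mathcal B_0$ will do, with $P_0=Q\times Q$.

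Given stage $k$, take $f\in\mathcal D_{k+1}$ in the interior of $\mathcal B_k$, and such a point $(u,v)$. Let $n=4^k+1$. Give $u_k$ a small nonzero value, and let $mn$ coordinates of $v$ range over a small cube. The resulting pairs $(x(v),y(v))$ belong to $\Delta_n(T)$. The $2n$ maps $T^tx(v)$, $T^ty(v)$, $t<n$, embed the cube with disjoint images, and the map
$$v\mapsto f_0^{n-1}(x(v))-f_0^{n-1}(y(v))\in\R^{mn}$$
is as small as we wish. By Tietze's theorem a small perturbation of $f$ turns this map into a homeomorphism onto a cube centered at $0$. By Brouwer's theorem it keeps a zero for all functions in a small ball $\mathcal B_{k+1}$ around the perturbed $f$. Let $P_{k+1}$ be a small compact neighborhood of the parameters used.

Finally let $f\in\bigcap_k\mathcal B_k$. The parameters of the pairs not observed by $f$ form a closed set that meets every $P_k$, hence meets $\bigcap_kP_k$. There all the $u_j$ are nonzero, so the pair does not collapse. Thus $f\in\bigcap_k\mathcal D_k\setminus\Omega$.
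\end{ex}

\section{Tree dimension and the observability number}\label{secNumber}

Here we bound the tree dimension from above, first in finite dimension and then in terms of an observing function. In this section $T$ is locally injective. By compactness we can fix $c>0$ such that $T$ is injective on every set of diameter at most $2c$. Then the number of preimages of a point is bounded by some $D\geq1$.

We say that trees $A_l$ \emph{converge} to a tree $A$ if there are bijections $A\to A_l$, preserving depths and successors, under which the point of each vertex converges.

\begin{lem}\label{trees}
\begin{enumerate}
\item Every sequence of trees of bounded depth has a convergent subsequence.
\item Given $n\geq1$, every tree can be cut into trees with at most $Dn$ vertices, all but at most one of which have at least $n$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cardinalities are bounded, so along a subsequence the shape is constant and every vertex converges. Two vertices of equal depth have iterates that are distinct and have the same image. These iterates are more than $2c$ apart, so the two vertices remain distinct in the limit.

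(2) While at least $n$ vertices remain, remove a minimal branch with at least $n$ vertices. It has at most $1+D(n-1)$ vertices.
\end{proof}

A function $\theta\colon X\to[0,1]$ \emph{splits} the pair $(x,y)$ if $\{\theta(x),\theta(y)\}=\{0,1\}$. A family splits a pair if one of its members does.

\begin{lem}\label{cells}
For every finite family $(\theta_i)_{i\in I}$ of continuous functions $X\to[0,1]$ there is a finite open cover $\mathcal O$ with
$$\ord_{\mathcal O}(x)\leq|\{i:0<\theta_i(x)<1\}|,$$
no member of which contains both points of a split pair.
\end{lem}

\begin{proof}
For $S\subseteq I$ let $O_S=\{\min_{i\in S}\theta_i>\max_{i\notin S}\theta_i\}$, where an empty minimum is $1$ and an empty maximum is $0$. Then $x\in O_S$ if and only if $S=\{i:\theta_i(x)>u\}$ for some $u\in(0,1)$. So these sets cover $X$ with the stated order. Moreover, if $x\in O_S$ then $S$ contains every $i$ with $\theta_i(x)=1$ and no $i$ with $\theta_i(x)=0$.
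\end{proof}

Call $F\in C(X,\R^q)$ \emph{$\epsilon$-separating} if $\dist(x,y)\geq\epsilon$ implies $F_i(x)F_i(y)<0$ for some $i$. By compactness these maps form an open set, which is nonempty for large $q$. Let $z_F(x)=|\{i:F_i(x)=0\}|$.

\begin{lem}\label{zeros}
Let $\rho\geq0$. Suppose that for every $\epsilon>0$ there are an $\epsilon$-separating map $F$ and $C\geq0$ with $z_F(A)\leq\rho|A|+C$ for all trees $A$. Then $\tdim(T)\leq\rho$.
\end{lem}

\begin{proof}
Fix $n$ and let $z^\eta(x)=|\{i:|F_i(x)|\leq\eta\}|$. By Lemma \ref{trees}(1), for small $\eta>0$ we have $z^\eta(A)\leq\rho|A|+C$ for all trees with at most $Dn$ vertices. By Lemma \ref{trees}(2), $z^\eta(A)\leq(\rho+C/n)|A|+C$ for all trees. Let $\theta_i$ be $1/2+F_i/(2\eta)$ truncated to $[0,1]$. For small $\eta$ these functions split all pairs at distance at least $\epsilon$. Lemma \ref{cells} gives a cover of mesh at most $\epsilon$ and order at most $z^\eta$. As $n$ is arbitrary, the lemma follows.
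\end{proof}

The next proof is a general position argument in the spirit of Kulesza \cite{Kul}, carried out on sets of preimages. It uses the following fact \cite[Theorem VI.1]{HW}: if $Y$ is compact metric and $\dim Y<l$, every map $Y\to\R^l$ is a uniform limit of maps that omit $0$.

\begin{proof}[Proof of Proposition \ref{finite}]
Let $\rho$ be the supremum in the statement and $d=\dim X$. By Remark \ref{rmkDim} it is enough to prove $\tdim(T)\leq\rho$. Let $P\subseteq X$ be closed and nonempty. We claim that a generic $F\in C(X,\R^q)$ satisfies
\begin{equation}\label{gp}
\sum_{y\in\bigcup_{k\geq0}T^{-k}x}z_F(y)\leq\dim P\qquad\text{for all }x\in P.
\end{equation}
Put $l=\dim P+1$, and fix times $k_1,\ldots,k_l$ and indices $i_1,\ldots,i_l$. Consider the tuples $(y_1,\ldots,y_l)$ for which $T^{k_1}y_1=\cdots=T^{k_l}y_l\in P$ and the pairs $(y_j,i_j)$ are distinct. They form a locally compact space. Cover it by countably many compact subsets $Y$, so small that $T^{k_j}$ is injective on the projection $\pi_jY$, and $\pi_jY\cap\pi_{j'}Y=\varnothing$ whenever $j\neq j'$ and $i_j=i_{j'}$. Then $Y$ embeds in $P$ and each $\pi_j$ is injective on $Y$. By Tietze's theorem every small perturbation of $(F_{i_j}\circ\pi_j)_j\colon Y\to\R^l$ comes from a small perturbation of $F$. So this map omits $0$ for an open dense set of $F$, and the claim follows.

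Choose an $\epsilon$-separating $F$ that satisfies \eqref{gp} for $P=X$ and for every nonempty $\per_n(T)$. Let $A$ be a tree with root $x$. If $x$ is not periodic, no point occurs twice in $A$, and $z_F(A)\leq d$. If $x$ has least period $n$, the depths at which a given point occurs are congruent modulo $n$. Hence
$$z_F(A)\leq(|A|/n+1)\dim\per_n(T)\leq\rho|A|+d.$$
Now apply Lemma \ref{zeros}.
\end{proof}

\begin{df}
As in \cite{AAM}, the \emph{observability number} $\Obs(T)$ is the least $m\geq1$ such that some $f\in C(X,\R^m)$ observes $T$. It is $\infty$ if there is no such $m$. Let $\Obs_1(T)$ be the least $m\geq1$ such that some $f\in C(X,\R^m)$ has $f(x)\neq f(y)$ whenever $x\neq y$ and $Tx=Ty$.
\end{df}

The pairs in the last condition form a compact set, by local injectivity. So $\Obs_1(T)$ is always finite. It does not involve the iterates of $T$.

\begin{thm}\label{number}
For a locally injective continuous map of a compact metric space,
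$$\max\{\Obs_1(T),\tdim(T)\}\leq\Obs(T)\leq\max\{\Obs_1(T),\lfloor2\tdim(T)\rfloor+1\}.$$
\end{thm}

\begin{proof}
For the upper bound we argue as in \cite[Corollary 2.6]{AAM}. Assume that $\tdim(T)<\infty$ and let $m$ be the right-hand side. The functions in the definition of $\Obs_1(T)$ form a nonempty open subset of $C(X,\R^m)$. They observe each collapsing pair of distinct points one step before it collapses. By Theorem \ref{main} one of them also observes the non-collapsing pairs.

Clearly $\Obs_1(T)\leq\Obs(T)$. Suppose that $f\in C(X,\R^m)$ observes $T$. We prove that $\tdim(T)\leq m$. Given $\epsilon>0$, take $N$ such that $f$ observes in $N$ steps the pairs at distance at least $\epsilon$. Let $Q\subset\R^m$ be a cube containing $f(X)$. Call the points of $Q$ \emph{letters} and those of $Q^{N+1}$ \emph{words}. For large $q$, the maps $H\in C(Q^{N+1},\R^q)$ for which $F=H\circ f_0^N$ is $\epsilon$-separating form a nonempty open set. A \emph{zero} of $H$ is a pair $(w,i)$ with $H_i(w)=0$.

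We claim that, for generic $H$, any set of zeros whose words use $l$ letters altogether has at most $ml$ elements. Fix $ml+1$ indices $i_j$ and maps $w_j\colon Q^l\to Q^{N+1}$, each of which spells a word from $l$ given letters according to a fixed pattern. The part of $Q^l$ where the pairs $(w_j,i_j)$ are distinct is a countable union of compact sets $Y$ such that $w_jY\cap w_{j'}Y=\varnothing$ whenever $j\neq j'$ and $i_j=i_{j'}$. Approximate $H$ by a polynomial. The image of $(H_{i_j}\circ w_j)_j\colon Y\to\R^{ml+1}$ then has measure zero. So we can make it omit $0$ by adding to each $H_{i_j}$ a small constant on $w_jY$. Omitting $0$ is an open condition, and the claim follows.

Fix such an $H$ with $F$ $\epsilon$-separating, and let $A$ be a tree. Consider the zeros $(f_0^N(y),i)$ with $y$ a vertex of $A$. By the claim and Hall's marriage theorem, we can assign to each of them a letter of its word, so that no letter is assigned more than $m$ times. Let $k(w,i)\in\{0,\ldots,N\}$ be a position of the assigned letter in $w$. Let $A^+$ be $A$ together with $N$ further successors of its root.

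For each vertex $y$ of $A$ and each $i$ with $F_i(y)=0$, send $(y,i)$ to the $k$-th successor of $y$ in $A^+$, where $k=k(f_0^N(y),i)$. The pairs sent to a given vertex $v$ come from zeros assigned to the letter $f(v)$, and there are at most $m$ such zeros. Each zero $(w,i)$ accounts for at most one pair. Indeed, $v$ and $(w,i)$ determine the depth of $y$ and the whole sequence $(f(T^ty))_{t\geq0}$, and this sequence determines $y$. Therefore $z_F(A)\leq m(|A|+N)$, and Lemma \ref{zeros} applies.
\end{proof}

Both bounds are attained by identity maps: the lower one on $[0,1]^d$, and the upper one on a $d$-dimensional polyhedron that does not embed in $\R^{2d}$.

\begin{cor}
For a locally injective continuous map of a compact metric space the following are equivalent:
\begin{enumerate}
\item $\tdim(T)<\infty$;
\item for some $m$, a generic $f\in C(X,\R^m)$ observes all non-collapsing pairs;
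\item for some $m$, some $f\in C(X,\R^m)$ observes all non-collapsing pairs;
\item $\Obs(T)<\infty$, that is, $(X,T)$ embeds in the shift on $([0,1]^m)^\N$ for some $m$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is Baire's theorem. For $(3)\Rightarrow(4)$ add $\Obs_1(T)$ coordinates to $f$. Theorem \ref{number} gives $(4)\Rightarrow(1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secProof}

We begin by placing the method. As in \cite{Shi}, the perturbed function is built linearly from a partition of unity of small average order. Shi then applies a generic convolution along the two-sided orbit. We look instead for a single time at which both points have small order, a pigeonhole argument that Kato \cite{Kato} uses in finite dimension. The difference between the two points has to be moved to that time. This is done with auxiliary functions whose transition regions are disjoint, a device that goes back to Kolmogorov and Ostrand \cite{Ost} and also appears in \cite{Mey}.

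Moving a difference to an earlier time is easy and gives Theorem \ref{asym}. For asymptotic pairs it has to be moved to a later time, and then the auxiliary functions coming from different preimages accumulate. Controlling this is the main step, Proposition \ref{close}.

Let $f\in C(X,\R^m)$ and $\delta>0$, and let $\V$ be a finite open cover with $\diam f(V)<\delta$ for all $V\in\V$. We always choose a family $\Phi=(\phi_V)_{V\in\V}$ of continuous functions $X\to[0,1]$ with $\supp\phi_V\subseteq V$ and $\max_V\phi_V=1$, and we put
$$\omega(x)=|\{V:x\in\supp\phi_V\}|-1\leq\ord_\V(x).$$
The \emph{wall} of a continuous $\psi\colon X\to[0,1]$ is the closure of $\{0<\psi<1\}$. For a finite indexed family $\Psi$ of such functions let
$$\kappa_\Psi(x)=\omega(x)+|\{\psi\in\Psi:x\text{ is in the wall of }\psi\}|.$$
Both $\omega$ and $\kappa_\Psi$ are upper semicontinuous. At most $\kappa_\Psi(x)$ members of $\Phi\cup\Psi$ take a value in $(0,1)$ at $x$.

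\begin{lem}\label{quiet}
There is $g\in C(X,\R^m)$ with $\|g-f\|<\delta$ such that $g(x)\neq g(y)$ whenever $\Phi\cup\Psi$ splits $(x,y)$ and $\kappa_\Psi(x)+\kappa_\Psi(y)<m$.
\end{lem}

\begin{proof}
Let $\Theta\colon X\to\R^\V\times\R^\Psi$ have coordinates $\phi_V/\sum_{V'}\phi_{V'}$ and $\psi$. Let $B_0$ be the linear map that sends the basis vector of each nonempty $V$ to a point of $f(V)$, and the other basis vectors to $0$. Then $\|B_0\Theta-f\|<\delta$.

Each $\Theta(x)$ lies in a rational affine subspace of dimension at most $\kappa_\Psi(x)$. So, for a pair as in the statement, $\Theta(x)-\Theta(y)$ is a nonzero vector in a rational linear subspace of dimension at most $m$. Almost every linear map $B$ into $\R^m$ is injective on each of these countably many subspaces. Take such a $B$ near $B_0$ and put $g=B\Theta$.
\end{proof}

For pairs of periodic points we use the following known result.

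\begin{thm}[{\cite[Theorem 1.1]{GLM}, for the group $\Z$}]\label{glm}
Let $S$ be a homeomorphism of a finite-dimensional compact metric space $P$, with $\dim\per_k(S)<mk/2$ for all $k\geq1$. Then $x\mapsto(f(S^tx))_{t\in\Z}$ is injective for generic $f\in C(P,\R^m)$.
\end{thm}

In \cite{GLM} the functions take values in $[0,1]^m$. The form above follows by restricting to the open set of functions with values in $(0,1)^m\cong\R^m$.

\begin{proof}[Proof of Theorem \ref{asym}]
Choose $\rho$ with $\dim(X,T)<\rho<m/2$ and $n$ with $\rho+2/n<m/2$. Let $P=\per_n(T)$. We consider two kinds of pairs of distinct points.

{\sc Case 1:} both points are in $P$. The map $T|_P$ is a periodic homeomorphism, and Theorem \ref{glm} applies to it by \eqref{perbound}. The restriction map $C(X,\R^m)\to C(P,\R^m)$ is continuous and open. So a generic $f\in C(X,\R^m)$ observes all these pairs.

{\sc Case 2:} the pair is $(x,y)$ with $x\notin P$. Choose compact neighborhoods $U$ of $x$ and $U'$ of $y$, and an open set $O\supseteq U$ disjoint from $U'$, with $O\cap T^{-i}O=\varnothing$ for $1\leq i\leq n$. Let $\Omega(U,U')$ be the set of functions that observe $T$ on $T^{-s}U\times T^{-s}U'$ for some $s\geq0$. It is open. We show that it is dense.

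Given $f$ and $\delta$, take $\V$ as above satisfying \eqref{rate} on orbit segments. Take $s$ so large that
$$\rho(s+1)+C+2s/n+1<m(s+1)/2.$$
Let $\chi_0,\ldots,\chi_s\colon X\to[0,1]$ be continuous, equal to $1$ on $U$, supported in $O$, and with pairwise disjoint walls. Put $\Psi=(\chi_k\circ T^k)_{0\leq k\leq s}$. An orbit visits $O$ at most $2s/n+1$ times during $[0,2s]$, and each visit lies in the wall of at most one $\chi_k$. Hence
$$\sum_{t=0}^s\kappa_\Psi(T^tz)<m(s+1)/2\qquad\text{for all }z\in X.$$
So for $(z,z')\in T^{-s}U\times T^{-s}U'$ there is $t\leq s$ with $\kappa_\Psi(T^tz)+\kappa_\Psi(T^tz')<m$. The function $\chi_{s-t}\circ T^{s-t}$ splits $(T^tz,T^tz')$. Thus the function $g$ of Lemma \ref{quiet} belongs to $\Omega(U,U')$.

Cover the pairs of Case 2 by the interiors of countably many sets $U\times U'$. Let $f$ belong to all the corresponding $\Omega(U,U')$ and to the residual set of Case 1. Suppose that $f$ does not observe a non-asymptotic pair. The orbit of this pair has a limit point off the diagonal, which $f$ does not observe either. So, after exchanging the points if necessary, this limit is interior to one of the sets $U\times U'$. The orbit of the pair then enters $U\times U'$ at arbitrarily large times. Hence it meets $T^{-s}U\times T^{-s}U'$ for every $s$, contradicting $f\in\Omega(U,U')$.
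\end{proof}

From now on $T$ is locally injective and $c$ is as in \S\ref{secNumber}. A pair is \emph{close} if $\dist(T^tx,T^ty)\leq c$ for all $t\geq0$. The close pairs form a compact, symmetric, forward invariant set. A close pair of distinct points never collapses.

\begin{prop}\label{close}
Suppose that $\tdim(T)<m/2$. Let $\epsilon>0$ and let $W$ be the set of close pairs with $\dist(x,y)\geq\epsilon$. Then the functions that observe $T$ on $W$ form an open and dense subset of $C(X,\R^m)$.
\end{prop}

\begin{proof}
The set is open because $W$ is compact. Fix $f$ and $\delta$. By Lemma \ref{quiet} it is enough to find $\V$ and $\Psi$ such that every pair in $W$ has an iterate that is split by $\Phi\cup\Psi$ and at which the two values of $\kappa_\Psi$ add up to less than $m$.

Each function in $\Psi$ will carry a splitting forward for about $n$ steps. It is renewed only where $\kappa_\Psi$ has been large on a tree of preimages, and the hypothesis forbids this to go on for ever.

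\medskip
{\sc Step 1: the constants and the cover.} Choose $\rho$ with $\tdim(T)<\rho<m/2$, and $n\geq4$ such that
$$\gamma=\frac m2-\rho-\frac{2(m+1)}{n-1}>0.$$
Put $R=\rho+m+1$ and $M=nR$, and choose $s\in\N$ with $\gamma s\geq3M+2(m+1)$. These constants do not depend on the cover.

The iterates of $W$ are compact and miss the diagonal. So we can choose $\V$, with $\diam f(V)<\delta$ for all $V\in\V$, and then $N$, so that:
\begin{itemize}
\item[(a)] $\diam T^kV\leq c$ for $V\in\V$ and $0\leq k\leq n+1$;
\item[(b)] $\Phi$ splits $(T^tx,T^ty)$ for $(x,y)\in W$ and $0\leq t\leq s+n$;
\item[(c)] $\omega(A)<\rho|A|$ for every tree with $|A|\geq N$.
\end{itemize}
Conditions (a) and (b) hold when the mesh is small. For (c) use \eqref{rate} with a rate smaller than $\rho$.

\medskip
{\sc Step 2: a clock.} Let $\Lambda$ be the set of roots of the trees with $(\omega-\rho)(A)\geq0$. These trees have fewer than $N$ vertices, so $\Lambda$ is closed by Lemma \ref{trees}(1).

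No $N$ consecutive points of an orbit lie in $\Lambda$. To see this, for $x\in\Lambda$ let $A_x$ be a tree with root $x$ that maximizes $(\omega-\rho)(A)$ and, subject to this, maximizes $|A|$. Suppose that $x,Tx\in\Lambda$. Replacing the possibly empty branch of $A_{Tx}$ at $(x,1)$ by $A_x$ does not decrease the sum. It follows that $|A_{Tx}|>|A_x|$. Since $1\leq|A_x|<N$, the assertion follows.

By compactness a neighborhood of $\Lambda$ has the same property. So there are an open set $G\supseteq\Lambda$ and a continuous $\beta\colon X\to[0,1]$ with $\beta=1$ on $\overline G$ and $\prod_{i<N}\beta\circ T^i=0$. Define
$$\tau=\sum_{k=0}^{N-1}\prod_{i=0}^k\beta\circ T^i\geq0.$$
Then $\tau=\beta\cdot(1+\tau\circ T)$, and hence
\begin{equation}\label{clock}
\tau(Tx)=\tau(x)-1\qquad\text{for }x\in\overline G.
\end{equation}
For $j\in\N$ let
$$Z_j=\{x:jn\leq\tau(x)\leq jn+1\text{ and }x,Tx,\ldots,T^nx\in\overline G\}.$$
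These closed sets are disjoint, and $\tau\circ T^k=\tau-k$ on them for $k\leq n+1$. They are empty for $j=0$ and for $j$ greater than some $J$. Let $Z$ be their union.

We have $Z\cap T^{-i}Z=\varnothing$ for $2\leq i\leq n-2$. Choose a continuous $\zeta\colon X\to[0,1]$, equal to $1$ on $Z$, whose support has the same property. Among $n-1$ consecutive points of an orbit, at most two lie in $\supp\zeta$. So the continuous function $r=\rho+(m+1)\zeta$ satisfies $r\leq R$ and
\begin{equation}\label{capacity}
\sum_{i<t}r(T^ix)\leq\Bigl(\frac m2-\gamma\Bigr)t+2(m+1)\qquad\text{for all }x\text{ and }t.
\end{equation}

\medskip
{\sc Step 3: the family $\Psi$.} We construct finite families $\varnothing=\Psi_J\subseteq\cdots\subseteq\Psi_0=\Psi$. The functions added in passing from $\Psi_j$ to $\Psi_{j-1}$ are said to have \emph{level} $j$. Write $\kappa_j=\kappa_{\Psi_j}$ and
$$e_j=\min\{m,\kappa_j+m\one_Z\}-r,\qquad a_j=e_j+(\kappa_j+1)\one_{Z_1\cup\cdots\cup Z_j}.$$
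These functions are upper semicontinuous, and $-R\leq e_j\leq m$. The last term of $a_j$ reserves room for the walls still to be added. We maintain the property
\begin{equation}\label{inv}
a_j(A)<0\qquad\text{for every tree $A$ with root outside }G.
\end{equation}
It holds for $j=J$ because $a_J\leq\omega-\rho$ and $\Lambda\subseteq G$.

Assume that $\Psi_j$ is given, with $j\geq1$. Let $E_j$ be the set of points of $Z_j$ that are the root of a tree $A$ of depth at most $N$ with $e_j(A)\geq M$. It is closed by Lemma \ref{trees}(1). Apply Lemma \ref{cells} to $\Phi\cup\Psi_j$. Shrink the resulting cover $\mathcal O$ to a cover of $E_j$ by compact sets $K\subseteq E_j\cap O_K$, at most one for each $O_K\in\mathcal O$. We call them the \emph{cells} of level $j$. A point $v\in E_j$ lies in at most $\kappa_j(v)+1$ cells. A cell contains no pair split by $\Phi$, so it lies in a member of $\V$. Put
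$$K^-=(X\setminus O_K)\cup\{\tau\leq jn-1\}.$$
This is a compact set disjoint from $K$.

For $1\leq k\leq n+1$ the compact set
$$Y_{K,k}=\{T^ky:(x,y)\in K\times K^-\text{ is a close pair for some }x\}$$
is disjoint from $T^kK$. Indeed, suppose that $T^ky=T^kx'$ with $x'\in K$. By (a) we have $\dist(T^ix',T^iy)\leq2c$ for $i\leq k$. The choice of $c$ then gives $y=x'\in K$, which is false.

Given $\eta>0$, choose continuous functions $\psi_{K,k}\colon X\to[0,1]$, for $k=n+1,n,\ldots,1$ in this order, such that:
\begin{itemize}
\item[(i)] $\psi_{K,k}=1$ on a neighborhood of $T^kK$, and its support is within distance $\eta$ of $T^kK$;
\item[(ii)] $\psi_{K,k+1}=1$ on a neighborhood of $T(\supp\psi_{K,k})$, for $k\leq n$.
\end{itemize}
Since $\tau\leq jn$ on $T^kK$, for small $\eta$ we also have:
\begin{itemize}
\item[(iii)] $\psi_{K,k}=0$ on $Y_{K,k}$, and $\supp\psi_{K,k}\subseteq\{\tau<jn+1\}$.
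\end{itemize}
These are the functions of level $j$. By (ii), if $z$ is in the wall of $\psi_{K,k}$, then $T^iz$ is not in the wall of $\psi_{K,k+i}$ for any $i\geq1$. We claim that \eqref{inv} holds for $j-1$ when $\eta$ is small enough.

Let $b=a_j-(\kappa_j+1)\one_{Z_j}$. This function is upper semicontinuous, does not depend on $\eta$, and satisfies $b\geq e_j$. By considering $z\in Z$ and $z\notin Z$ separately we get
\begin{equation}\label{hits}
a_{j-1}(z)\leq b(z)+|\{(K,k):z\text{ is in the wall of }\psi_{K,k}\}|.
\end{equation}

Suppose that the claim fails along a sequence $\eta\to0$. Let $A_\eta$ be a tree of least cardinality with root outside $G$ and $a_{j-1}(A_\eta)\geq0$. Every vertex other than the root is in $G$. Otherwise its branch would have negative sum, by minimality, and could be removed. So $A_\eta$ has depth less than $N$. By Lemma \ref{trees}(1) we may assume that $A_\eta$ converges to a tree $A$, whose root is outside $G$.

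A \emph{hit} is a vertex of $A_\eta$ together with a pair $(K,k)$ such that the vertex lies in the wall of $\psi_{K,k}$. We may assume that the set of hits, transferred to $A$, does not depend on $\eta$. Let $h$ be its cardinality. By \eqref{hits} and upper semicontinuity,
$$b(A)+h\geq0.$$

For a hit $((z,i),K,k)$ we have $z\in T^kK$ by (i). Choose $v\in K$ with $T^kv=z$, and call $((v,i+k),K)$ the \emph{source} of the hit. Distinct hits have distinct sources. Indeed, if two hits have the same source, with indices $k\leq k'$, then the second vertex is the $(k'-k)$-th successor of the first. The same holds in $A_\eta$, and (ii) forces $k=k'$.

We now enlarge $A$ so that it contains all source vertices, one at a time, without decreasing the sum of $b$. Let $(v,i+k)$ be a missing one. Since $v\in E_j$ and $b\geq e_j$, there is a tree with root $v$ on which $b$ has sum at least $M$. Attach it at depth $i+k$, together with the missing successors of $(v,i+k)$. None of these vertices was present, because a tree is closed under successors. At most $k-1\leq n$ successors are missing, so the sum of $b$ changes by at least $M-nR=0$.

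Let $A'$ be the final tree. It has the same root as $A$. Each of its vertices $v\in Z_j$ occurs in at most $\kappa_j(v)+1$ sources. Therefore
$$a_j(A')=b(A')+\bigl((\kappa_j+1)\one_{Z_j}\bigr)(A')\geq b(A)+h\geq0.$$
This contradicts \eqref{inv}. The claim is proved and the construction is complete.

\medskip
{\sc Step 4: following a pair.} Fix $(x,y)\in W$ and write $x_t=T^tx$, $y_t=T^ty$. Call $t$ \emph{quiet} if $\kappa_0(x_t)+\kappa_0(y_t)<m$. We show that there is a first quiet time $t^*$ and that the pair is split at that time.

Note that $a_0=e_0$. By \eqref{inv}, the sum of $e_0$ on an orbit segment does not decrease if we delete its initial part, up to and including its last point outside $G$. What remains has fewer than $N$ points. So the sum of $e_0$ on any orbit segment is at most $mN$. On the other hand, if $i$ is not quiet then $e_0(x_i)+e_0(y_i)\geq m-r(x_i)-r(y_i)$. By \eqref{capacity}, if no time $i<t$ is quiet then
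\begin{equation}\label{excess}
\max\Bigl\{\sum_{i<t}e_0(x_i),\ \sum_{i<t}e_0(y_i)\Bigr\}\geq\gamma t-2(m+1).
\end{equation}
Hence $t^*$ exists.

\smallskip
\emph{Claim. If $s\leq t\leq t^*$, there are $t'\in[t,t+n)$ and $j$ such that $x_{t'}$ or $y_{t'}$ is in $E_j$.}
\smallskip

By \eqref{excess} and symmetry we may assume that $\sum_{i<t}e_0(x_i)\geq3M$. Then $\sum_{i\leq l}e_0(x_i)\geq3M-2nR=M$ for $t\leq l<t+2n$. By \eqref{inv} all these points $x_l$ are in $G$. By \eqref{clock} there is $t'\in[t,t+n)$ such that $\lfloor\tau(x_{t'})\rfloor$ is a multiple $jn$ of $n$. Then $x_{t'}\in Z_j$.

Delete from $x_0,\ldots,x_{t'}$ the initial part up to its last point outside $G$. We get a tree $A$ with root $x_{t'}$, of depth less than $N$, with $e_0(A)\geq M$. At the root $e_0=e_j$, because the root is in $Z$. At the other vertices $\tau\geq jn+1$ by \eqref{clock}. By (iii) they lie in no wall of level at most $j$, so $e_0=e_j$ there too. Thus $e_j(A)\geq M$ and $x_{t'}\in E_j$. The Claim is proved.

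\smallskip
Say that $t$ is a \emph{launch time} if $(x_t,y_t)$ or $(y_t,x_t)$ belongs to $K\times K^-$ for some cell $K$. In that case, by (i) and (iii), $\psi_{K,k}$ splits $(x_{t+k},y_{t+k})$ for $1\leq k\leq n+1$. If one of $x_t,y_t$ is in $E_j$ and $\Phi\cup\Psi_j$ splits $(x_t,y_t)$, then $t$ is a launch time, by the definition of $K^-$.

If $t^*\leq s+n$, the pair is split at time $t^*$ by (b). Otherwise the Claim and (b) give a launch time in $[s,s+n)$. Let $t_1$ be the last launch time in $[s,t^*)$. By symmetry assume that $x_{t_1}\in K$ and $y_{t_1}\in K^-$, where $K$ has level $j$. It is enough to show that $t^*\leq t_1+n+1$.

If not, the Claim gives $t_2\in[t_1+2,t_1+n+1]$ and $j'$ such that one of $x_{t_2},y_{t_2}$ is in $E_{j'}$, and $t_2<t^*$. If $j'<j$, then $\psi_{K,t_2-t_1}$ belongs to $\Psi_{j'}$ and splits $(x_{t_2},y_{t_2})$. So $t_2$ is a launch time. If $j'\geq j$, then
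$$\tau(x_{t_2})=\tau(x_{t_1})-(t_2-t_1)\leq jn-1\leq j'n-1.$$
So it is $y_{t_2}$ that lies in a cell $K'$ of level $j'$, and $x_{t_2}\in(K')^-$. Again $t_2$ is a launch time. Both cases contradict the choice of $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\dim(X,T)\leq\tdim(T)$, a generic $f$ satisfies the conclusion of Theorem \ref{asym}. By Proposition \ref{close}, applied with $\epsilon=1/l$ for all $l\geq1$, a generic $f$ also observes every close pair of distinct points. A non-collapsing pair either is not asymptotic, or has an iterate that is a close pair of distinct points. So $\Omega$ is residual.

Now let $\dim X\leq d$ and $n=\lfloor2d/m\rfloor$, so that $m(n+1)>2d$. We bound the number of steps by a rank count of the kind used in \cite{SYC}. For $(x,y)\notin\Delta_n(T)$ consider the signed measures $\mu_t=\delta_{T^tx}-\delta_{T^ty}$. They satisfy $\mu_{t+1}=T_*\mu_t$.

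{\sc Case 1:} $\mu_0,\ldots,\mu_n$ are linearly dependent. Their span $E$ is then $T_*$-invariant and has dimension at most $n$. If the pair collapsed, $T_*$ would be nilpotent on $E$ and we would have $\mu_n=0$, which is excluded. So every $f\in\Omega$ has $\int f\,d\mu_t\neq0$ for some $t$. As $\mu_t\in E$, the same holds for some $t\leq n$.

{\sc Case 2:} $\mu_0,\ldots,\mu_n$ are linearly independent. Sort these pairs according to the coincidences among the points $T^tx$, $T^ty$, $t\leq n$. For each class choose $I_1,I_2\subseteq\{0,\ldots,n\}$ such that $T^tx$ $(t\in I_1)$ and $T^ty$ $(t\in I_2)$ list these points without repetition. The class is locally compact. So it is a countable union of compact sets $P$ with projections $U_1,U_2$ so small that the maps $T^t|_{U_i}$, $t\in I_i$, $i=1,2$, are embeddings with disjoint images.

Let $F_i=(f\circ T^t|_{U_i})_{t\in I_i}$. By Tietze's theorem every small perturbation of $(F_1,F_2)$ comes from a small perturbation of $f$. On $P$ we have
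$$f_0^n(x)-f_0^n(y)=L(F_1(x),F_2(y)),$$
where $L$ is a fixed linear map. It is onto $\R^{m(n+1)}$ because the $\mu_t$ are independent. Using partitions of unity, perturb each $F_i$ so that its image lies in finitely many affine subspaces of dimension at most $d$. Then $L(F_1(U_1)\times F_2(U_2))$ lies in finitely many affine subspaces of dimension at most $2d<m(n+1)$. A small translation of $(F_1,F_2)$ makes it miss $0$. Thus the functions that observe $T$ on $P$ in $n$ steps form an open dense set. Intersecting $\Omega$ with these countably many sets completes the proof.
\end{proof}

\end{document}
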